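\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\mbox{\normalfont\scshape Opt}}
\newcommand{\LRU}{\mbox{\normalfont\scshape Lru}}
\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathcal{RR}}

\begin{document}

\title{\Large Sharp Ratios for On-Line Paging against the Diffuse Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffuse adversary of Koutsoupias and Papadimitriou generates paging requests
at random, and may never give one page a probability above $\epsilon$.
Least-recently-used (\LRU) is an optimal deterministic strategy against it.
The optimal competitive ratio itself has been known only to within a factor of
about two: Young placed it between $\Phi-1$ and $2\Phi$, for an explicit function
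$\Phi$ of $\epsilon$ and the cache size $k$.

We remove the factor of two. For every $k$ and every $\epsilon\ge 1/k$, the ratio
is exactly $\Phi$. For $\epsilon<1/k$ it lies between $\Phi$ and the root $\Psi>1$
of $\Psi-\ln\Psi=\Phi$, and as $k\to\infty$ it is $(1-o(1))\Psi$, uniformly in
$\epsilon$. In this range we determine both the deterministic and the randomized
ratio to within an additive $3$ for every $k$, and to within an additive $o(1)$
whenever $\epsilon^{-1}-k$ is of smaller or of larger order than $\ln k$.
\end{abstract}

\section{Introduction and Background}

In the {\em paging problem}, a cache with room for $k$ items must serve a sequence
$s=s_1s_2\ldots s_T$ of requests. A {\em schedule} lists the contents
$S_1,\ldots,S_T$ of the cache, where $s_t\in S_t$ and $|S_t|\le k$. It pays one
unit per eviction, so its cost is $\sum_{t\ge2}|S_{t-1}\setminus S_t|$.
We write $\OPT(s)$ for the least cost of any schedule, and $A(s)$ for the
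(expected) cost of an algorithm $A$. An {\em on-line} algorithm chooses $S_t$
knowing only $s_1,\ldots,s_t$. The on-line algorithm \LRU{} keeps the $k$ most
recently requested distinct items. We assume $k\ge2$ throughout.

On worst-case inputs, the best competitive ratio is $k$ for deterministic
algorithms \cite{ST} and $H(k)\doteq\sum_{i=1}^k 1/i$ for randomized ones
\cite{FKLMSY,MS}. To model inputs that are neither worst-case nor drawn from a known
distribution, Koutsoupias and Papadimitriou \cite{KP} introduced the
{\em diffuse adversary}. For $0<\epsilon\le1$, let $\Delta_\epsilon$ be the class
of distributions on request sequences under which, given any prefix, each item has
probability at most $\epsilon$ of being requested next. The ratio
$\R(\Delta_\epsilon,A)$ is the infimum of those $c$ for which there is a constant
$b$ with
\[
\E_D[A(r)]\le c\cdot\E_D[\OPT(r)]+b\qquad\mbox{for all }D\in\Delta_\epsilon .
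\]
Here $r$ is drawn from $D$, and $b$ may depend on $k$ and $\epsilon$ but not on
$D$. The infimum of $\R(\Delta_\epsilon,A)$ over deterministic on-line algorithms
is denoted $\R(\Delta_\epsilon)$. The infimum over randomized ones is denoted
$\RR(\Delta_\epsilon)$.

Koutsoupias and Papadimitriou proved that, for all $k$ and $\epsilon$,
\begin{equation}\label{eq:kp}
\R(\Delta_\epsilon)=\R(\Delta_\epsilon,\LRU)
\end{equation}
(see also \cite[Thm.~2]{Young}). They showed that the ratio is
$1+\Theta(\sqrt\epsilon)$ when $k=2$, and asked for its value in general.
Young \cite{Young} gave an approximate answer in terms of
\[
\Phi=\Phi(\epsilon,k)\doteq 1+\sum_{i=1}^{k-1}\frac1{\max\{\epsilon^{-1}-i,\,1\}} .
\]
Put $\epsilon'=1/\lceil\epsilon^{-1}\rceil$. For $\epsilon\ge1/(k+1)$ he proved
$\Phi\le\R(\Delta_\epsilon)\le2\Phi$ and $\RR(\Delta_\epsilon)=H(k)$. For smaller
$\epsilon$ he proved $\Phi-1\le\R(\Delta_\epsilon)\le2\Phi$ and
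$\Phi(\epsilon',k)-1\le\RR(\Delta_\epsilon)\le2\Phi$.

We know of no later improvement of these bounds. Subsequent work on stochastic
paging has treated other classes of distributions \cite{Becchetti}, has bounded
the ratio for independent requests up to constant factors \cite{KLNP}, or has
taken the best on-line algorithm as the benchmark \cite{PV,Vakilian}. The cost of
\OPT{} on uniformly random requests, which enters our lower bounds, was studied
earlier by Knuth \cite{Knuth}.

Our main result gives the exact ratio for $\epsilon\ge1/k$ and closes the
factor-two gap for all other $\epsilon$.

\begin{theorem}\label{thm:main}
Let $\Psi>1$ be the solution of $\Psi-\ln\Psi=\Phi(\epsilon,k)$, and let
$\Gamma\doteq\min\{\Psi,\,1+H(k-1)\}$. For all $k\ge2$ and $0<\epsilon\le1$ the
following bounds hold.
\begin{center}\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c||c|c|}
\multicolumn{1}{c}{}&\multicolumn{2}{c}{deterministic: $\R(\Delta_\epsilon)$}
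&\multicolumn{2}{c}{randomized: $\RR(\Delta_\epsilon)$}\\
\multicolumn{1}{c}{range}&\multicolumn{1}{c}{lower}&\multicolumn{1}{c}{upper}
&\multicolumn{1}{c}{lower}&\multicolumn{1}{c}{upper}\\ \hline
$\epsilon\ge1/k$&$\Phi$&$\Phi$&$H(k)$&$H(k)$\\ \hline
$\epsilon<1/k$&$\max\{\Phi,\Gamma-3\}$&$\Gamma$
&$\max\{\Phi(\epsilon',k),\Gamma-3\}$&$\min\{\Psi,H(k)\}$\\ \hline
\end{tabular}
\end{center}
Moreover, let $k\to\infty$ with $\epsilon=\epsilon(k)<1/k$.
\begin{enumerate}
\item[(a)] If $(\epsilon^{-1}-k)/\ln k\to0$, then
$\R(\Delta_\epsilon)=H(k)+1-o(1)$ and $\RR(\Delta_\epsilon)=H(k)-o(1)$.
\item[(b)] If $(\epsilon^{-1}-k)/\ln k\to\infty$, then $\R(\Delta_\epsilon)$ and
$\RR(\Delta_\epsilon)$ are both $\Psi-o(1)$.
\end{enumerate}
The upper bounds $\Phi$, $\Psi$ and $\Gamma$ hold for \LRU.
\end{theorem}

The entries $H(k)$ in the table, and the lower bound $\Phi$ for
$\epsilon\ge1/(k+1)$, are from \cite{MS,Young}. Since $\ln\Psi\le\Psi/e$, we have
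$\Psi\le\frac e{e-1}\Phi$. So the upper bound $2\Phi$ is improved for every $k$ and
$\epsilon$. For large $k$ no multiplicative gap is left.

\begin{corollary}\label{cor:uniform}
As $k\to\infty$, uniformly in $\epsilon$,
\[
\R(\Delta_\epsilon)=(1-o(1))\,\Psi\qquad\mbox{and}\qquad
\RR(\Delta_\epsilon)=(1-o(1))\min\{\Psi,H(k)\}.
\]
\end{corollary}

Some special cases show how the deterministic ratio behaves:
\[
\R(\Delta_{1/n})=
\begin{cases}
k-n+1+H(n-1)&\mbox{for integers }n\le k,\\
H(k)+1-o(1)&\mbox{for }n=k+1,\\
\psi+o(1),\mbox{ where }\psi e^{1-\psi}=1-\alpha,\ \psi>1,&
\mbox{for }k/n\to\alpha\in(0,1).
\end{cases}
\]
At $n=k+1$ we have $\Phi=H(k)$, so the identity $\R(\Delta_\epsilon)=\Phi$ already
fails there. At $n=2k$ both the deterministic and the randomized ratio tend to
$2.678\ldots$, while the earlier bounds tend to $0.693\ldots$ and $3.386\ldots$.

We do not obtain an exact formula for fixed $k$ and $\epsilon<1/k$. When
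$\epsilon^{-1}-k=\Theta(\ln k)$, our bounds differ by an additive constant even in
the limit. Also, our upper bounds are proved only for \LRU, whereas the bound
$2\Phi$ covers every lazy marking algorithm.

\section{Technical Overview}

The analysis in \cite{Young} cuts the input into phases, which determine \OPT{}
only within a factor of two. We use a nested family of overlapping {\em windows},
which determine \OPT{} exactly.

\subsection{Review of the Off-Line Optimum}

It is known that the increments of \OPT{} can be computed from past requests
alone; see the layered work functions of \cite{KP} and the explicit formula of
Michaud \cite{Michaud}. The two lemmas below put this fact in the form that we
need. We prove them for completeness.

Fix a sequence $s$. Write $\OPT_t=\OPT(s_1\ldots s_t)$ and
$X(u,t)=\{s_u,\ldots,s_t\}$. Clearly $\OPT_1=0$ and
$\OPT_{t+1}-\OPT_t\in\{0,1\}$. A schedule for $s_1\ldots s_t$ pays at least
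$\OPT_u$ up to time $u$, and at least $|X(u,t)|-k$ afterwards. Hence
\begin{equation}\label{eq:window}
\OPT_t-\OPT_u\ \ge\ |X(u,t)|-k\qquad(u\le t).
\end{equation}
These are the only constraints on the times of the evictions. The proof uses
Belady's furthest-in-future rule \cite{Belady}.

\begin{lemma}\label{lem:hall}
Let $J\subseteq\{2,\ldots,T\}$ satisfy $|J\cap(u,t]|\ge|X(u,t)|-k$ for all
$1\le u\le t\le T$. Then $\OPT_T\le|J|$.
\end{lemma}

\begin{proof}
We may assume that at least $k$ distinct items occur. We construct sets $S_u$ of
size $k$, changing by one exchange or not at all at times in $J$ and unchanged at
other times, such that
\begin{equation}\label{eq:inv}
|X(u,t)\setminus S_u|\le|J\cap(u,t]|\qquad\mbox{for all }t\ge u .
\end{equation}
The case $t=u$ gives $s_u\in S_u$, so this suffices. By hypothesis,
(\ref{eq:inv}) holds for any $t$ at which $S_u$ and $X(u,t)$ are {\em comparable},
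meaning that one contains the other. So we can take $S_1$ to be the first $k$
distinct items.

Given $S=S_{u-1}$, we know that $|X(u,t)\setminus S|\le|J\cap[u,t]|$ for all
$t\ge u$. If $u\notin J$, or if $S$ is comparable with every $X(u,t)$, put $S_u=S$.
Otherwise, looking from time $u$ on, let $p$ be the first requested item outside
$S$, and let $q$ be an item of $S$ whose first request is latest (possibly never).
Some $X(u,t)$ is incomparable with $S$, so $p$ is requested before $q$. Put
$S_u=S\cup\{p\}\setminus\{q\}$. If $p\notin X(u,t)$, then $X(u,t)\subseteq S_u$.
If $q\in X(u,t)$, then $S_u\subseteq X(u,t)$. In the remaining case the exchange
lowers $|X(u,t)\setminus S|$ by one. In each case (\ref{eq:inv}) holds.
\end{proof}

Let $\tau_i$ be the first time $t$ with $\OPT_t=i$. We call the times
$1=\tau_0<\tau_1<\cdots$ {\em jumps}. At a time $t$ with $\OPT_t=M$ we use the
following terms.
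\begin{description}
\item[window $a$] (for $1\le a\le M+1$) is the interval $[\tau_{M+1-a},t]$, which
starts at the $a$th most recent jump.
\item[size $d_a$] is the number of distinct items requested in window $a$.
Thus $d_1\le d_2\le\cdots$, and $d_a\le k+a-1$ by (\ref{eq:window}).
\item[full] describes a window with $d_a=k+a-1$.
\item[rank] of an item is $i$ if it is the $i$th most recently requested distinct
item, and $\infty$ if it has not been requested.
\end{description}
Suppose the next request has rank $x$. It adds one to the size of window $a$ if
$x>d_a$, and otherwise leaves that size alone. If $t+1$ is a jump, then in addition
every window's index goes up by one, and a new window $1$ of size $1$ appears.

Let $t_0$ be the time at which the $k$th distinct item is first requested. Up to
time $t_0$ neither \OPT{} nor \LRU{} pays anything. Afterwards \LRU{} pays exactly
when $x>k$.

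\begin{lemma}\label{lem:jump}
At each time $t\ge t_0$ some window is full. Let $m+1$ be the least index of a full
window. Then $t+1$ is a jump if and only if $x>k+m$. In either case that window is
still full at time $t+1$.
\end{lemma}

\begin{proof}
At time $t_0$ there is one window, and it is full. Assume inductively that some
window is full at time $t$, so that $d_{m+1}=k+m$.

If $x>k+m$, then window $m+1$ grows, and (\ref{eq:window}) forces a jump. The size
and the index of this window both go up by one, so it stays full.

If $x\le k+m$, then no full window grows. We check that
$J=\{\tau_1,\ldots,\tau_M\}$ satisfies Lemma~\ref{lem:hall} for
$s_1\ldots s_{t+1}$. For intervals ending by time $t$ this is (\ref{eq:window}).
For an interval $[u,t+1]$ with $u\le t$, let window $a$ be the one that starts at
the last jump not after $u$. Then $|J\cap(u,t+1]|=a-1$ and
$|X(u,t+1)|\le k+a-1$, as required. So there is no jump, and window $m+1$ keeps its
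size and its index.
\end{proof}

We call windows $1,\ldots,m$ {\em open}. We write $Z$ for the number of windows of
size less than $k$. All of these are open, so $Z\le m$.

\subsection{Windows and the Diffuse Adversary}

From now on $n\doteq1/\epsilon$, which need not be an integer. Condition on the
requests up to a time $t\ge t_0$, and define
\[
v(i)\doteq n\Pr[x>i],\qquad N\doteq v(k+m).
\]
The expected cost of the next request is $v(k)/n$ for \LRU{} and $N/n$ for \OPT.
No finite rank has probability above $1/n$, so
\begin{equation}\label{eq:tail}
v(0)=n,\qquad v(i)-1\le v(i+1)\le v(i).
\end{equation}

The rest of this section is informal. The adversary profits from the ranks
$k+1,\ldots,k+m$, on which \LRU{} pays and \OPT{} does not. There is one such rank
for each open window, and each unit paid by \OPT{} opens one window. So the ratio
is governed by how long windows stay open. By (\ref{eq:tail}), a window of size $i$
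grows with probability at least $(n-i)/n$. This is where the terms of $\Phi$ come
from.

If several windows are open, some of them stay open after reaching size $k$, which
helps the adversary. To profit from them, however, it must put more probability on
ranks above $k$, and this speeds up the windows whose size is just below $k$. We
show that for $n\le k$ the second effect pays for the first.

For larger $n$ it does not. Take uniform requests to $n$ items, with $k=\alpha n$.
An interval of $\theta n$ requests contains about $(1-e^{-\theta})n$ distinct
items, so by (\ref{eq:window}) \OPT{} pays at least about
$(1-\alpha-e^{-\theta})/\theta$ per request. \LRU{} pays $1-\alpha$. The best
$\theta$ satisfies $(1+\theta)e^{-\theta}=1-\alpha$ and gives the ratio
$1+\theta\approx\Psi$. We show that no diffuse adversary achieves more than $\Psi$,
and that for $n-k$ much larger than $\ln k$ the uniform adversary nearly achieves it.

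\section{Upper Bounds for Deterministic Algorithms}

Both upper bounds use a potential function, in the following standard way.

\begin{lemma}\label{lem:potential}
Let $c\ge1$, and let $V\ge0$ be a function of the list $(d_1,d_2,\ldots)$ of window
sizes that vanishes at time $t_0$. Let $\Delta V$ be its change on the next
request. Suppose that, at every time $t\ge t_0$ and for every distribution of $x$
satisfying (\ref{eq:tail}),
\begin{equation}\label{eq:drift}
n\E[\Delta V]\le cN-v(k).
\end{equation}
Then $\E_D[\LRU(r)]\le c\,\E_D[\OPT(r)]+c$ for every $D\in\Delta_\epsilon$.
\end{lemma}

\begin{proof}
The length of $r$ may be random, so append to $r$ one request of rank $\infty$.
This raises \OPT{} by at most one. Now, given that $|r|\ge t$ and given the first
$t$ requests, there is always a next request, and its rank satisfies
(\ref{eq:tail}). Fix $T$, sum (\ref{eq:drift}) over $t_0\le t\le\min\{|r|,T\}$, and
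take expectations. The changes in $V$ have a non-negative sum. Hence the expected
cost of \LRU{} on the first $T$ requests of $r$ is at most
$c\,(\E_D[\OPT(r)]+1)$. Let $T\to\infty$.
\end{proof}

\subsection{At and above the Threshold}

\begin{lemma}\label{lem:phi}
If $\epsilon\ge1/k$, then $\R(\Delta_\epsilon,\LRU)\le\Phi(\epsilon,k)$.
\end{lemma}

\begin{proof}
For integers $a\ge1$ define
\begin{equation}\label{eq:w}
w_a(i)\doteq
\begin{cases}
\max\{n-i,\,a\}&\mbox{for }0\le i<k,\\
k+a-i&\mbox{for }k\le i\le k+a .
\end{cases}
\end{equation}
The potential is a sum over the open windows:
\[
V\doteq\sum_{a=1}^m h_a(d_a),\qquad\mbox{where}\quad
h_a(d)\doteq\sum_{i=d}^{k+a-2}\frac1{w_a(i)} .
\]
It is non-negative and vanishes at time $t_0$. Note that $h_1(1)=\Phi-1$. For
$a\le m$ we have $d_a\le k+a-2$, and we put
\[
\kappa_a\doteq h_a(d_a)-h_a(d_a+1)=\frac1{w_a(d_a)},\qquad
\ell_a\doteq h_a(d_a)-h_{a+1}(d_a+1).
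\]
These are the amounts by which the term of window $a$ falls when the window grows
without a jump and with a jump, respectively.

By Lemma~\ref{lem:jump}, an existing window that is not open cannot become open.
When a window ceases to be open, dropping its term does not increase $V$. A jump
has probability $N/n$; it enlarges every open window and creates a new term
$h_1(1)$. An open window $a$ grows without a jump with probability
$(v(d_a)-N)/n$. Therefore
\begin{equation}\label{eq:pay}
n\E[\Delta V]\le(\Phi-1)N-\sum_{a=1}^m\pi_a,\qquad\mbox{where}\quad
\pi_a\doteq\kappa_a\,(v(d_a)-N)+\ell_aN .
\end{equation}

\begin{claim}\label{cl:ell}
For each $a\le m$ we have $\ell_a\ge0$. If $n-d_a>a$, then $\ell_a\ge\kappa_a$.
\end{claim}

Write $d=d_a$. If $d\ge k$, then $h_a(d)$ and $h_{a+1}(d+1)$ have the same terms,
so $\ell_a=0$; also $n-d\le0$, because $n\le k$. Now let $d<k$. The terms of $h_a$
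with $i\ge k$ add up to $H(a)-1$, so
\[
\ell_a=\kappa_a-\frac1{a+1}
+\sum_{i=d+1}^{k-1}\left(\frac1{\max\{n-i,a\}}-\frac1{\max\{n-i,a+1\}}\right).
\]
Every summand is non-negative. If $n-d\le a$, then $\kappa_a=1/a$, and so
$\ell_a>0$. If $n-d>a$, then $k-d>a$, so the sum includes the $a$ indices
$i=k-a,\ldots,k-1$. For each of them $n-i\le k-i\le a$, and the summand equals
$1/(a(a+1))$. Together they cancel the term $-1/(a+1)$. This proves
Claim~\ref{cl:ell}.

Let $F\doteq v(k)-N$. By (\ref{eq:tail}), $0\le F\le m$. Split $F$ among the open
windows by setting $\theta_a\doteq\min\{1,\max\{0,F-a+1\}\}$, so that
$\sum_{a=1}^m\theta_a=F$.

\begin{claim}\label{cl:pi}
For each $a\le m$ we have $\pi_a\ge\theta_a$.
\end{claim}

If $n-d_a>a$, then $\kappa_a=1/(n-d_a)$. Claim~\ref{cl:ell} and (\ref{eq:tail})
give $\pi_a\ge\kappa_av(d_a)\ge1$.

Otherwise let $\sigma=\max\{0,d_a-k\}$. Then $\sigma\le a-1$ and
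$\kappa_a=1/(a-\sigma)$. By Claim~\ref{cl:ell},
$\pi_a\ge\kappa_a(v(d_a)-N)\ge0$, which settles the case $\theta_a=0$. If
$\theta_a>0$, then $F\ge a-1+\theta_a$. By (\ref{eq:tail}),
$v(d_a)\ge v(k)-\sigma$, and so
\[
\pi_a\ \ge\ \frac{F-\sigma}{a-\sigma}\ \ge\
\frac{(a-1-\sigma)+\theta_a}{(a-1-\sigma)+1}\ \ge\ \theta_a .
\]
This proves Claim~\ref{cl:pi}.

Substituting into (\ref{eq:pay}) gives
$n\E[\Delta V]\le(\Phi-1)N-F=\Phi N-v(k)$. Lemma~\ref{lem:potential} applies with
$c=\Phi$.
\end{proof}

\subsection{Below the Threshold}

\begin{lemma}\label{lem:psi}
If $\epsilon<1/k$, then $\R(\Delta_\epsilon,\LRU)\le\Gamma$.
\end{lemma}

\begin{proof}
Since $\Delta_\epsilon\subseteq\Delta_{1/k}$, Lemma~\ref{lem:phi} gives the bound
$\Phi(1/k,k)=1+H(k-1)$. It remains to prove the bound $\Psi$. The potential has one
part for the windows of size less than $k$ and another for the rest.

The first part is
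\[
U\doteq\sum_{a:\,d_a<k}\ \sum_{i=d_a}^{k-1}\frac1{n-i}.
\]
A new window adds $\Phi-1$ to $U$. A window of size $d<k$ grows with probability
$v(d)/n\ge(n-d)/n$, and then its term falls by $1/(n-d)$. Hence
\begin{equation}\label{eq:U}
n\E[\Delta U]\le(\Phi-1)N-Z .
\end{equation}

For the second part, define for $0\le\rho\le1$
\[
G(\rho)\doteq\min_{a:\,d_a\ge k}\ \bigl\{\,a-1-\rho\,(d_a-k)\,\bigr\}.
\]
The minimum is over a non-empty set, because some window is full. Since
$d_a-k\le a-1$, we have $G(\rho)\ge0$. Taking $a=Z+1$ shows that $G(\rho)\le Z$.
Let $\sigma(\rho)$ be the value of $d_a-k$ for the least minimizing $a$. The
function $G$ is continuous and piecewise linear, with slope $-\sigma(\rho)$ at all
but finitely many points. Thus
\begin{equation}\label{eq:sigma}
\int_{1/\Psi}^1\sigma(\rho)\,d\rho=G(1/\Psi)-G(1)\le Z .
\end{equation}

Fix $\rho$. After the next request, the window that attained the minimum is still
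a candidate. Its value has gone up by $1$ if there was a jump, and down by $\rho$
if the window grew. So by (\ref{eq:tail}),
\[
n\E[\Delta G(\rho)]\ \le\ N-\rho\,v(k+\sigma(\rho))\ \le\
N-\rho\,v(k)+\rho\,\sigma(\rho).
\]
Let $U'\doteq\int_{1/\Psi}^1G(\rho)\,d\rho/\rho$. Dividing by $\rho$, integrating,
and using (\ref{eq:sigma}), we get
\begin{equation}\label{eq:Uprime}
n\E[\Delta U']\le N\ln\Psi-(1-1/\Psi)\,v(k)+Z .
\end{equation}

Add (\ref{eq:U}) and (\ref{eq:Uprime}). The terms $Z$ cancel, and
$\Phi-1+\ln\Psi=\Psi-1$, so
\[
n\E[\Delta U+\Delta U']\le(1-1/\Psi)\,(\Psi N-v(k)).
\]
Both $U$ and $U'$ are non-negative and vanish at time $t_0$.
Lemma~\ref{lem:potential} therefore applies with $V=(U+U')/(1-1/\Psi)$ and
$c=\Psi$.
\end{proof}

\section{Lower Bounds for Deterministic Algorithms}

All of our lower bounds come from one family of distributions. Let $g$ be an
integer with $\max\{1,n-k\}\le g\le n$. The distribution $D_g$ keeps $k+g$ items in
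a list, with a fixed initial order. At each step it draws a position, independently
of the past, with
\[
\Pr[\mbox{position}>i]=w_g(i)/n\qquad(0\le i\le k+g),
\]
where $w_g$ is given by (\ref{eq:w}). It requests the item in that position and
moves it to the front. The function $w_g$ falls from $n$ to $0$ in steps of size
between $0$ and $1$. So $D_g$, stopped after any fixed number $T$ of requests, is
in $\Delta_\epsilon$.

This is an instance of the classical LRU stack model (see \cite{BV}). Like the
adversaries of \cite{KP,Young}, it favors items just outside the cache and then the
most recently requested items.

The items requested so far occupy the front of the list in order of rank. Hence
$v(i)=w_g(i)$ whenever at least $i$ distinct items have been requested. In
particular, a window of size $i$ grows with probability exactly $w_g(i)/n$. Also
$k+m=d_{m+1}\le k+g$, so $m\le g$ and $N=g-m$.

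Say that $D_g$ {\em forces} $c$ if $\E[\OPT_T]\le gT/(cn)+O(1)$ as $T\to\infty$,
with all other parameters fixed. \LRU{} misses whenever the position exceeds $k$,
so its expected cost is at least $gT/n-k$. By (\ref{eq:kp}), if $D_g$ forces $c$,
then $\R(\Delta_\epsilon)\ge c$.

The first bound extends Young's lower bound $\Phi$ from $\epsilon\ge1/(k+1)$ to all
$\epsilon$.

\begin{lemma}\label{lem:lbphi}
For every $\epsilon$, the distribution $D_g$ with $g=\max\{1,\lceil n\rceil-k\}$
forces $\Phi(\epsilon,k)$.
\end{lemma}

\begin{proof}
Either $g=1$ or $g<n-k+1$. In both cases $w_g(i)=\max\{n-i,1\}$ for $i<k$. Let
$U=\sum_{a:\,d_a<k}\sum_{i=d_a}^{k-1}1/w_g(i)$. The computation behind
(\ref{eq:U}) is now exact. Since $Z\le m=g-N$, at each time $t\ge t_0$ it gives
\[
n\E[\Delta U]=(\Phi-1)N-Z\ \ge\ \Phi N-g .
\]
Moreover $0\le U\le g\Phi$. Summing over $t_0\le t<T$ and taking expectations gives
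$\Phi\,\E[\OPT_T]\le gT/n+g\Phi$.
\end{proof}

To go beyond $\Phi$ we need a better upper bound on \OPT. Each jump is reached from
time $1$ by a chain of windows. We sum an exponential moment over all such chains,
as in the usual first-moment argument for first-passage times.

\begin{lemma}\label{lem:moment}
Let $n=k+j$, where $j$ and $g$ are integers with $1\le j\le g\le n-1$. Suppose that
$\lambda,c>0$ satisfy
\begin{equation}\label{eq:star}
\lambda c+(\lambda+1)\ln\frac1{1-e^{-\lambda c/g}}\ \le\
\sum_{i=1}^{n-1}\ln\Bigl(1+\frac\lambda i\Bigr)
+(g-j)\ln\Bigl(1+\frac\lambda g\Bigr).
\end{equation}
Then $D_g$ forces $c$.
\end{lemma}

\begin{proof}
Let the sequence run forever. Put $\zeta=n/(n+\lambda)$ and $z=e^{\lambda c/g}$,
and let $L$ be the right-hand side of (\ref{eq:star}).

For $1\le a\le g$, let $W(i,a)$ be the number of requests after time $\tau_i$ until
the window starting at $\tau_i$ reaches size $k+a$. Each $\tau_i$ is a stopping
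time. Given the requests up to $\tau_i$, the variable $W(i,a)$ is a sum of
independent geometric variables with success probabilities $w_g(d)/n$, for
$d=1,\ldots,k+a-1$. (In particular every $\tau_i$ is almost surely finite, since
$\tau_{i+1}\le\tau_i+W(i,1)$ by (\ref{eq:window}).) So $W(i,a)$ is independent of
$\tau_i$, and
\[
\E\bigl[\zeta^{W(i,a)}\bigr]=\varphi_a\doteq
\prod_{d=1}^{k+a-1}\frac{w_g(d)}{w_g(d)+\lambda}.
\]

\begin{claim}\label{cl:sum}
$\sum_{a=1}^gz^a\varphi_a\le1$.
\end{claim}

The numbers $w_g(1),\ldots,w_g(k+a-1)$ are the integers from $n-1$ down to
$g-a+1$, with $g$ listed $g-j$ extra times. Thus $\varphi_a=e^{-L}B(g-a)$, where
$B(u)\doteq\prod_{i=1}^u(1+\lambda/i)$. By the binomial series,
$\sum_{u\ge0}B(u)z^{-u}=(1-1/z)^{-\lambda-1}$. Hence
\[
\sum_{a=1}^gz^a\varphi_a=e^{-L}z^g\sum_{u=0}^{g-1}B(u)z^{-u}
\le e^{-L}z^g(1-1/z)^{-\lambda-1},
\]
which is at most $1$ by (\ref{eq:star}). This proves Claim~\ref{cl:sum}.

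\begin{claim}\label{cl:tau}
$\E[\zeta^{\tau_M}]\le z^{-M}$ for all $M\ge0$.
\end{claim}

This is clear for $M=0$. Let $M\ge1$. By Lemma~\ref{lem:jump}, the request at time
$\tau_M$ enlarges some full window $a$ from size $k+a-1$ to size $k+a$. That window
starts at $\tau_{M-a}$, and $a\le\min\{M,g\}$. So $\tau_M=\tau_{M-a}+W(M-a,a)$ for
at least one such $a$. By induction and Claim~\ref{cl:sum},
\[
\E[\zeta^{\tau_M}]\le\sum_{a=1}^{\min\{M,g\}}\E[\zeta^{\tau_{M-a}}]\,\varphi_a
\le z^{-M}\sum_{a=1}^gz^a\varphi_a\le z^{-M}.
\]
This proves Claim~\ref{cl:tau}.

Markov's inequality now gives
\[
\Pr[\OPT_T\ge M]=\Pr[\tau_M\le T]\le\zeta^{-T}z^{-M}\le e^{\lambda T/n}z^{-M}
=z^{\,gT/(cn)-M}.
\]
Use this for $M>gT/(cn)$ and the trivial bound $1$ for smaller $M$. Summing over
$M\ge1$ gives $\E[\OPT_T]\le gT/(cn)+z/(z-1)$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $k\to\infty$ and $n=k+j$, where $j$ and $g$ are integers with
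$1\le j\le g=o(\ln k)$. Then $D_g$ forces $H(k)+1-j/g-o(1)$.
\end{lemma}

\begin{proof}
Take $\lambda=\sqrt{g/\ln k}$, which tends to $0$, and $c=H(k)+1-j/g-3\lambda$.
Since $\ln(1+u)\ge u-u^2/2$ for $u\ge0$, the right-hand side of (\ref{eq:star}) is
at least
\[
\lambda\,(H(k)+1-j/g)-2\lambda^2=\lambda c+\lambda^2 .
\]
For large $k$ we have $c\ge\frac12\ln k$, and so $\lambda c/g\ge1/(2\lambda)$. The
left-hand side is then $\lambda c+O(e^{-1/(2\lambda)})=\lambda c+o(\lambda^2)$. So
(\ref{eq:star}) holds for large $k$.
\end{proof}

This gives the deterministic half of Theorem~\ref{thm:main}(a). Since
$\Delta_{\epsilon'}\subseteq\Delta_\epsilon$, we may replace $\epsilon$ by
$\epsilon'$ in the lower bound. Then $j=n-k$ is a positive integer and
$j=o(\ln k)$. For $g=\lceil\sqrt{j\ln k}\,\rceil$ we have $g=o(\ln k)$ and
$j/g\to0$. Hence $\R(\Delta_\epsilon)\ge H(k)+1-o(1)$, which matches
Lemma~\ref{lem:psi}. The remaining deterministic lower bounds follow from the
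randomized ones below.

\section{Randomized Strategies}

The randomized upper bounds need no further work. Lemma~\ref{lem:psi} gives
$\RR(\Delta_\epsilon)\le\R(\Delta_\epsilon)\le\Psi$ for $\epsilon<1/k$, and the
ratio $H(k)$ is achievable even on worst-case inputs \cite{MS}.

For the lower bounds we use uniform requests, as do \cite{FKLMSY,Young}. Let
$n=k+j$ for an integer $j\ge1$. Then $D_j$ requests one of $n$ items uniformly and
independently at each step. Whatever a randomized on-line algorithm does, each
request after the first is missing from its cache with probability at least $j/n$.
Its expected cost is therefore at least $jT/n-O(1)$. Consequently,
\begin{equation}\label{eq:rand}
\mbox{if $D_j$ forces $c$, then }\RR(\Delta_\epsilon)\ge c
\mbox{ for every }\epsilon\ge1/(k+j).
\end{equation}
With Lemma~\ref{lem:lbphi}, this shows that
$\RR(\Delta_\epsilon)\ge\Phi(\epsilon',k)$ for $\epsilon<1/k$. The case $j=1$
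recovers the known bound $H(k)$ for $\epsilon\ge1/(k+1)$.

Next we simplify Lemma~\ref{lem:moment} for uniform requests. For $y\ge1$ define
\[
\eta(y)\doteq\min_{\lambda\in\{1,2,\ldots\}}
\left\{\frac{1+\ln y}{\lambda}+\frac{\lambda+1}{2y}\right\}.
\]
Taking $\lambda=\lceil\sqrt y\,\rceil$ shows that $\eta(y)\to0$ as $y\to\infty$.
Also $\eta(y)\le2$ for all $y\ge1$: use $1+\ln y\le y$, with $\lambda=2$ if
$y\le2$ and $\lambda=\lceil y\rceil$ if $y>2$.

\begin{lemma}\label{lem:uniform}
Let $j$ be an integer and $1\le c\le j$. If
\[
c-\ln c\ \le\ 1+\ln\frac{k+j}{j}-\eta(j/c),
\]
then $\RR(\Delta_\epsilon)\ge c$ for every $\epsilon\ge1/(k+j)$.
\end{lemma}

\begin{proof}
Let $n=k+j$, $g=j$ and $y=j/c$, and let the integer $\lambda$ attain $\eta(y)$. By
(\ref{eq:rand}) it suffices to check (\ref{eq:star}). For $u>0$ we have
$1-e^{-u}=2e^{-u/2}\sinh(u/2)\ge ue^{-u/2}$. So the left-hand side of
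(\ref{eq:star}) is at most
\[
\lambda c+(\lambda+1)\Bigl(\ln y-\ln\lambda+\frac\lambda{2y}\Bigr).
\]
Since $\lambda!\le\lambda^{\lambda+1}e^{1-\lambda}$, the right-hand side is
\[
\ln\binom{n-1+\lambda}{\lambda}\ \ge\ \ln\frac{n^\lambda}{\lambda!}\ \ge\
\lambda\ln n-(\lambda+1)\ln\lambda+\lambda-1 .
\]
Cancel $(\lambda+1)\ln\lambda$ and divide by $\lambda$. We find that
(\ref{eq:star}) holds if $c+\ln y+\eta(y)\le1+\ln n$, and this is the hypothesis.
\end{proof}

\begin{lemma}\label{lem:rlb}
If $\epsilon<1/k$, then $\RR(\Delta_\epsilon)\ge\Gamma-3$. If moreover $k\to\infty$
and $(\epsilon^{-1}-k)/\ln k\to\infty$, then $\RR(\Delta_\epsilon)\ge\Psi-o(1)$.
\end{lemma}

\begin{proof}
Let $j=\lceil\epsilon^{-1}\rceil-k\ge1$. We have
$\Phi(\epsilon',k)=1+\sum_{i=j+1}^{k+j-1}1/i$ and, since $\epsilon^{-1}>k+j-1$,
also $\Phi\le1+\sum_{i=j}^{k+j-2}1/i$. Hence
\begin{equation}\label{eq:round}
\Phi-\frac1j\ \le\ \Phi(\epsilon',k)\ \le\ 1+\ln\frac{k+j}j .
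\end{equation}
The function $u-\ln u$ is increasing for $u\ge1$. So for $\delta>0$ and
$1\le c\le\Psi-\delta$,
\begin{equation}\label{eq:gap}
\Phi\ \ge\ c+\delta-\ln(c+\delta)\ =\ (c-\ln c)+\delta-\ln(1+\delta/c).
\end{equation}
In both parts we may assume that the ratio $c$ to be proved exceeds $1$, because
$\RR(\Delta_\epsilon)\ge\Phi(\epsilon',k)\ge1$.

For the first part let $c=\Gamma-3$, so that (\ref{eq:gap}) holds with $\delta=3$.
There are three cases.
\begin{description}
\item[$c<4$.] By (\ref{eq:round}) and (\ref{eq:gap}),
$\RR(\Delta_\epsilon)\ge\Phi(\epsilon',k)\ge\Phi-1\ge c+2-\ln7>c$.

\item[$4\le c\le j$.] By (\ref{eq:gap}) and (\ref{eq:round}),
\[
c-\ln c\ \le\ \Phi-3+\frac3c\ \le\ 1+\ln\frac{k+j}j-3+\frac4c
\ \le\ 1+\ln\frac{k+j}j-2 .
\]
Since $\eta\le2$, Lemma~\ref{lem:uniform} applies.

\item[$c\ge4$ and $c>j$.] We use Lemma~\ref{lem:uniform} with $j'=\lceil c\rceil$
in place of $j$, noting that $\epsilon\ge1/(k+j')$. Since $\eta\le2$, it is enough
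that $c+\ln(j'/c)+1\le\ln k$. This holds because $\ln(j'/c)\le1/4$ and
$c\le H(k-1)-2\le\ln k+0.58-2$.
\end{description}

For the second part fix $\delta>0$ and let $c=\Psi-\delta$. By (\ref{eq:gap}) and
(\ref{eq:round}),
\[
c-\ln c\ \le\ 1+\ln\frac{k+j}j+\frac1j-\bigl(\delta-\ln(1+\delta)\bigr).
\]
We have $c\le2\Phi=O(\ln k)$, so $j/c\to\infty$ and $1/j+\eta(j/c)\to0$. The
quantity $\delta-\ln(1+\delta)$ is a positive constant. Lemma~\ref{lem:uniform}
therefore gives $\RR(\Delta_\epsilon)\ge\Psi-\delta$ for all large $k$.
\end{proof}

Since $\RR(\Delta_\epsilon)\le\R(\Delta_\epsilon)\le\Psi$, Lemma~\ref{lem:rlb}
supplies the remaining entries of the table and proves part~(b). Finally,
Lemma~\ref{lem:near} with $g=j=\lceil\epsilon^{-1}\rceil-k$, together with
(\ref{eq:rand}), gives $\RR(\Delta_\epsilon)\ge H(k)-o(1)$ in part~(a).
Theorem~\ref{thm:main} is now proved.

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
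By the theorem, $\R(\Delta_\epsilon)\le\Psi$ and
$\RR(\Delta_\epsilon)\le\min\{\Psi,H(k)\}$ for all $\epsilon$. For the lower bounds
it suffices to consider sequences $\epsilon=\epsilon(k)$ of two kinds. If
$\epsilon^{-1}>k+\sqrt k$, apply part~(b). If $\epsilon^{-1}\le k+\sqrt k$, then
$\Phi\ge\sum_{i=1}^{k-1}1/(\sqrt k+i)\to\infty$. In this case
$\R(\Delta_\epsilon)\ge\Phi=\Psi-\ln\Psi=(1-o(1))\Psi$. Also
$\RR(\Delta_\epsilon)\ge\min\{\Psi,H(k)\}-3$ by the table, and this minimum tends
to infinity.
\end{proof}

\end{document}
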